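\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\A}{\mathcal{A}}

\title{Tight Recourse Barriers for Dynamic Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In dynamic set cover, up to $n$ elements come and go, each element lies in at most $f$ sets, and the sets have costs in $[1/C,1]$. The \emph{recourse} of an algorithm is the number of sets it adds or removes per update. A decade of work has brought the recourse down to polylogarithmic or constant, for ratios close to $f$ and for ratios $O(\log n)$. These two targets are borrowed from static hardness of approximation. That theory does not say what low recourse itself costs.

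We determine this cost for weighted instances. Our lower bounds use no complexity assumption, and they apply even to algorithms that know all updates in advance.
\begin{itemize}
\item For every fixed $f\ge2$ and $\eps>0$, keeping a ratio of $f-\eps$ at all times requires amortized recourse $n^{\Omega(1)}$. Hence the known $(1+\eps)f$-approximation algorithms are unconditionally optimal in their ratio, among algorithms with subpolynomial recourse.
\item For unrestricted $f$, the best ratio with recourse $r$ is $(1\pm\eps)\ln n/\ln(r\ln n)$, for all $r$ between a constant and $n^{o(1)}$. The lower bound holds for randomized algorithms and amortized recourse. The upper bound is deterministic, online and worst-case, and it uses an exact set cover solver.
\end{itemize}
The upper bound is a black-box transformation. It turns any $\alpha$-approximation algorithm into one with worst-case recourse $O(\alpha)$, and multiplies the ratio by $O(\log C/\log\log C)$. The previous transformation, due to Solomon and Uzrad, had recourse linear in $C$. Our dependence on $C$ is optimal.
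\end{abstract}

\section{Introduction}

An instance of set cover (SC) consists of a universe of elements and a family of sets with positive costs. The task is to cover the elements by sets of least total cost. The \emph{frequency} $f$ is the largest number of sets that share an element, and the \emph{aspect ratio} $C$ is the largest cost divided by the smallest. On $n$ elements, the primal--dual method achieves ratio $f$ and the greedy method achieves ratio $1+\ln n$. In polynomial time, ratio $f-\eps$ is impossible under the Unique Games Conjecture \cite{KR08}, and ratio $(1-\eps)\ln n$ is impossible unless $\mathsf P=\mathsf{NP}$ \cite{DS14}.

\paragraph{Dynamic Set Cover.}
In the dynamic problem the sets and their costs are fixed. Each update makes one element active or inactive, and at most $n$ elements are active at once. After update $t$ the algorithm outputs a cover $X_t$ of the active elements. It has ratio $\alpha$ if $\cost(X_t)\le\alpha\cdot\OPT_t$ for all $t$, where $\OPT_t$ is the cost of a cheapest cover at that time.

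\paragraph{Recourse.}
The recourse of update $t$ is $|X_t\triangle X_{t-1}|$. Its maximum over $t$ is the \emph{worst-case} recourse, and its average is the \emph{amortized} recourse. An algorithm that keeps its cover explicitly spends time on every change, so its recourse is also a lower bound on its update time. We will also consider fractional covers, whose recourse is the $\ell_1$-distance between consecutive solutions.

\paragraph{Our Focus.}
Dynamic algorithms have always aimed at the static ratios $f$ and $\log n$. We ask how much of this loss is due to computation, and how much is due to low recourse. The distinction matters whenever a good static solver is at hand, either because the instance has structure or because computing is much cheaper than changing the solution.

\subsection{Prior Work}

\paragraph{Amortized Recourse.}
Gupta, Krishnaswamy, Kumar and Panigrahi \cite{GKKP17} obtained ratios $O(\log n)$ and $O(f)$ with constant amortized recourse. Bhattacharya, Henzinger and Nanongkai \cite{BHN19} gave a deterministic algorithm with ratio $(1+\eps)f$ and amortized update time $O(f\log(Cn)/\eps^2)$. Ratio $(1+\eps)\ln n$ was reached in \cite{SU23,SUZ24}.

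\paragraph{Worst-case Recourse.}
Using exponential time, \cite{GKKP17} achieved ratio $O(\log n)$ with constant worst-case recourse. Fast algorithms with low worst-case recourse were given by Bhattacharya, Cen and Panigrahi \cite{BCP26} for unit costs, and by Solomon and Uzrad \cite{SU26} for small $C$. Paul and Solomon \cite{PS26} recently obtained ratio $O(\log n)$, constant worst-case recourse and update time $O(f\log n)$ for arbitrary costs; see also \cite{W26}. We know of no algorithm for general weighted instances that has constant recourse and ratio $o(\log n)$, whatever its running time.

\paragraph{Black-box Transformations.}
Solomon and Uzrad \cite{SU26} showed that any $\alpha$-approximation algorithm can be given worst-case recourse $O(\alpha C/\eps)$, at a loss of $2+\eps$ in the ratio. So for unit costs, low recourse loses only a constant factor. They asked whether the dependence on $C$ can be reduced or removed.

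\paragraph{Lower Bounds.}
Abboud et al.\ \cite{AAG19} proved update time lower bounds under the Strong Exponential Time Hypothesis. In \cite{SU26} it is observed that moving gradually between two given covers may double the cost, and that the covers produced by the primal--dual method may need recourse $\Omega(f)$. The lower bounds for online set cover \cite{AAA09} assume that no set is ever removed. Another line of work competes with the least recourse achievable offline \cite{BBLS23}. Our lower bounds concern that offline benchmark itself.

\begin{center}
\fbox{\parbox{0.93\linewidth}{\begin{question}\label{q}
If running time is no obstacle, what is the best ratio that can be maintained for weighted SC with low recourse?
\end{question}}}
\end{center}

\subsection{Our Contribution}

We answer Question~\ref{q} both for fixed and for unrestricted frequency. For fixed frequency, the threshold predicted by the Unique Games Conjecture holds with no assumption at all.

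\begin{thm}[Low-Frequency]\label{thm:low}
For every integer $f\ge2$ and every $\eps>0$ there is a $\gamma>0$ such that the following holds for all large $n$. There are a set system with at most $n$ elements, frequency at most $f$ and costs in $[1/n,1]$, and a sequence of at most $n$ updates, for which every sequence of $(f-\eps)$-approximate covers has amortized recourse at least $n^\gamma$.
\end{thm}

\noindent\textbf{Remarks.}
(1) By Theorem~\ref{thm:low} and \cite{BHN19}, the amortized time needed to keep an explicit cover jumps from $O(\log n)$ at ratio $f+\eps$ to $n^{\Omega(1)}$ at ratio $f-\eps$, for fixed $f,\eps$ and polynomially bounded $C$.
(2) The update sequence is fixed, so the theorem covers randomized algorithms that keep the ratio throughout with probability $1/2$, against an oblivious adversary. It does not cover ratios that hold only in expectation.
(3) The sequence ends with no active element. It can therefore be repeated, and an additive allowance in the recourse does not help.

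\medskip
For unrestricted frequency the answer is given by the function
\[
\rho(n,r)=\frac{\ln n}{\ln(r\ln n)}\qquad(n\ge16,\ r\ge1).
\]

\begin{thm}[High-Frequency]\label{thm:high}
For every $\eps>0$, all large $n$ and all $r\ge1$, there are a set system with at most $n$ elements and costs in $[1/n,1]$, and an update sequence, with the following property. Every sequence of fractional covers with amortized recourse at most $r$ has, at some time $t$, cost at least $(1-\eps)\rho(n,r)\cdot\OPT_t$.
\end{thm}

The marginals of a randomized algorithm form a fractional cover, and they move by no more than its expected recourse. So Theorem~\ref{thm:high} also applies when both ratio and recourse are measured in expectation. The next theorem matches it.

\begin{thm}[Black-box Transformation]\label{thm:upper}
Fix a set system. Let $\A$ be an algorithm that computes an $\alpha$-approximate cover for any subset of the elements and any positive costs. Let $D\ge16$ be an upper bound either on the aspect ratio or on the number of active elements in each set. For all $r\ge1$ and $0<\eps<1$, a deterministic online algorithm with access to $\A$ maintains a cover with ratio
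\[
\alpha\cdot\big((1+\eps)\rho(D,r)+O_\eps(1)\big)
\]
and worst-case recourse $O(\alpha r/\eps^2)$. Its running time is polynomial, apart from the calls to $\A$.
\end{thm}

We may always take $D=n$. Letting $\A$ be an exact solver, and noting that a constant factor in $r$ changes $\rho(n,r)$ by a factor $1+o(1)$, we get:

\begin{cor}[The Optimal Trade-off]\label{cor:tight}
For every $\eps>0$ there is an $r_0$ such that, for $r_0\le r\le n^{o(1)}$ and large $n$, the best ratio achievable with recourse $r$ lies between $(1-\eps)\rho(n,r)$ and $(1+\eps)\rho(n,r)$. This is so for worst-case and amortized recourse, for online and offline algorithms, and for deterministic and randomized algorithms.
\end{cor}

\noindent\textbf{Remarks.}
(1) With constant worst-case recourse the optimal ratio is $(1\pm\eps)\ln n/\ln\ln n$. This improves on the $O(\log n)$ of \cite{GKKP17,PS26}. For general set systems the improvement cannot be had in polynomial time unless $\mathsf P=\mathsf{NP}$.
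(2) Taking $D=C$ settles the dependence on $C$ in black-box transformations. With recourse $O(\alpha)$ the ratio grows by $O(\log C/\log\log C)$, and with recourse $O(\alpha C^\delta)$ it grows by $O(1/\delta)$. Theorem~\ref{thm:high} shows that both losses are necessary, already for $\alpha=1$.

\medskip
A superconstant loss remains even on set systems that are easy in the static setting. Covering the edges of a rooted tree by vertical paths is a totally unimodular problem, and covering points by weighted squares has a constant-factor approximation \cite{CGKS12}.

\begin{thm}[Paths and Squares]\label{thm:geo}
With amortized recourse $r$, even randomized offline algorithms have ratio $\Omega(\sqrt{\rho(n,r)})$ for covering the edges of a rooted tree by weighted vertical paths. The same holds for covering points in the plane by weighted axis-parallel squares.
\end{thm}

\begin{cor}[Dominating Set]\label{cor:ds}
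For every $\eps>0$ and large $n$, maintaining a weighted dominating set of an $n$-vertex graph under edge updates with amortized recourse $r$ requires ratio at least $(1-\eps)\rho(n,r)$.
\end{cor}

\subsection{Organization}
Section~\ref{sec:low} introduces the update schedules used in all our lower bounds and proves Theorem~\ref{thm:low}. Section~\ref{sec:high} proves Theorems~\ref{thm:high} and~\ref{thm:geo} and Corollary~\ref{cor:ds}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and can be read on its own.

\section{Ratio $f-\eps$ Requires Polynomial Recourse}\label{sec:low}

\subsection{Nested Schedules}

Our instances are built on a rooted tree. Every node $u$ has a \emph{batch} $B_u$ of elements, and the batches are disjoint. Every element $e$ has a \emph{private set} $\{e\}$. The other sets will be few and expensive.

A \emph{visit} to $u$ inserts the elements of $B_u$ one by one, runs a prescribed number of \emph{rounds}, and then deletes $B_u$. A round visits each child of $u$ once. The update sequence is one visit to the root. When the batch of a leaf has just been inserted, the active elements are those of the batches on the path to that leaf. We call this moment a \emph{checkpoint}. If the leaf has an empty batch, its visit consists of this moment alone.

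Batches shrink quickly with depth. A round at $u$ therefore has too few updates to pay for adding or removing a noticeable fraction of the private sets of $B_u$. In effect, the algorithm must decide about these sets before it learns which child comes next.

\subsection{Warm-up: Vertex Cover on a Star}

Let one set of cost $1$ contain all elements, and let the private sets of each batch have a small total cost $\eta$. For each batch, the algorithm either takes nearly all of its private sets or needs the big set. This is the ski rental problem \cite{KMRS88}. An algorithm that first needs the big set after spending $x$ on private sets pays about $x+1$, while the optimum is about $\min\{x,1\}$. So its ratio is about $2$ or worse.

For larger $f$, the usual online argument makes the algorithm commit to the wrong expensive sets. That argument fails here, because there are few expensive sets and the algorithm can exchange them at will. Only its decisions about private sets are binding. We therefore need constraints that are expensive to cover completely, even in hindsight, but cheap to cover up to a small fraction. The optimum can cover that fraction by private sets. For the algorithm it is too late to do so.

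\subsection{A Hypergraph That Is Almost Cheap to Cover}

The following hypergraph is of a familiar type. It is related to the Frankl--R\"odl graphs \cite{FR87} and to the long-code gadgets used for hardness of vertex cover \cite{KR08,BK10}. We include the short proof.

\begin{lem}\label{lem:hyper}
For every integer $h\ge1$ and every $0<\delta<1$, there are a hypergraph on a vertex set $Y$, with edges of size at most $h$, and subsets $Y_1,\dots,Y_q$ of $Y$ such that:
\begin{enumerate}
\item[(a)] $|Y_i|=|Y|/h$ for every $i$;
\item[(b)] every edge is disjoint from at most $\delta q$ of the sets $Y_i$;
\item[(c)] every vertex cover has more than $(1-\delta)|Y|$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $q$ so large that $\exp(-\delta^2q/(2h^2))<\min\{\delta,1/h\}$. Let $Y=\mathbb Z_h^q$ and $Y_i=\{y:y_i=0\}$. Let the edges be all nonempty sets of at most $h$ vertices that satisfy (b). It remains to show that every $I\subseteq Y$ with $|I|\ge\delta|Y|$ contains an edge.

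Let $d(x)$ be the Hamming distance from $x$ to $I$, where $x$ is uniform in $Y$, and let $s=\delta q/(2h)$. McDiarmid's inequality \cite{McD89} says that if changing one of $q$ independent coordinates changes a function by at most $1$, then each of its two tails at distance $s$ from the mean has probability at most $\exp(-2s^2/q)$. By the choice of $q$, this is less than $\min\{\delta,1/h\}$. Since $\Pr[d=0]\ge\delta$, the lower tail gives $\mathbb E\,d<s$. The upper tail then gives $\Pr[d\ge2s]<1/h$.

Each of the $h$ shifts $x+j\mathbf 1$, $j\in\mathbb Z_h$, is uniform. By a union bound there is an $x$ such that every $x+j\mathbf 1$ is at distance less than $\delta q/h$ from some $y^j\in I$. For all but at most $\delta q$ coordinates $i$, we have $y^j_i=x_i+j$ for every $j$. In each such coordinate some $y^j_i$ is $0$. So $\{y^j:j\in\mathbb Z_h\}$ is an edge contained in $I$.
\end{proof}

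\subsection{The Instance}

Let $h=f-1$, and choose $0<\delta\le1/(5f)$ so that
\begin{equation}\label{eq:delta}
f\cdot\frac{1-2\delta}{1+f\delta}>f-\eps .
\end{equation}
Take the hypergraph of Lemma~\ref{lem:hyper}, list its edges as $E_1,\dots,E_M$, and put $\eta=\delta/M$.

The tree is binary. The two children of an internal node are called \emph{paid} and \emph{open}. Let $p(u)$ and $a(u)$ be the numbers of steps to a paid child and to an open child on the path from the root to $u$. The node $u$ is a leaf if $a(u)=M$ or $\eta\,p(u)\ge4$. Otherwise it is internal, and its \emph{constraint} is the edge $E_{a(u)+1}$. The depth is at most $k=M+\lceil4/\eta\rceil$, which depends only on $f$ and $\eps$.

Let $\Lambda\ge4$ be an integer and let $N_i=\Lambda^{k-i}$. An internal node at depth $i$ has a batch of $N_i$ elements, and each of its visits runs $\Lambda$ rounds. Leaves have empty batches. The sets are as follows.
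\begin{itemize}
\item Every element at depth $i$ has a private set of cost $\eta/N_i$.
\item Every vertex $y\in Y$ has a set $S_y$ of cost $1/|Y|$. It is the union of all batches whose constraint contains $y$.
\end{itemize}
Each element lies in at most $h+1=f$ sets. The number of elements is at most $\sum_i2^i\Lambda^{k-i}\le2\Lambda^k$.

Let $\ell_i$ be the greatest length of a visit at depth $i$. Then $\ell_k=0$ and $\ell_i\le2N_i+2\Lambda\ell_{i+1}$, that is, $\ell_i/N_i\le2+2\ell_{i+1}/N_{i+1}$. So the whole sequence has at most $2^{k+1}\Lambda^k$ updates.

\subsection{Analysis}

Consider a checkpoint and an internal node $u$, at depth $i$, on the path to its leaf. We say that a cover \emph{conforms at $u$} if one of the following holds:
\begin{itemize}
\item the path continues to the paid child, and the cover contains at least $(1-2\delta)N_i$ private sets of $B_u$;
\item the path continues to the open child, and the cover omits at least one private set of $B_u$.
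\end{itemize}

\begin{lem}[Conforming Is Expensive]\label{lem:expensive}
If a cover $X$ at a checkpoint conforms at every internal node of the path, then $\cost(X)>(f-\eps)\OPT$.
\end{lem}

\begin{proof}
Let the leaf have $p$ paid steps and $a$ open steps, and let $x=\eta(p+a)$. This is the total cost of the private sets of the active elements, so $\OPT\le x$.

Another cover takes the sets $S_y$ with $y\in Y_i$, together with the private sets of the active batches whose constraint is disjoint from $Y_i$. By (a) and (b), its average cost over $i$ is at most $1/h+\delta x$. Hence $\OPT\le1/h+\delta x$. Combining the two bounds,
\begin{equation}\label{eq:opt}
f\cdot\OPT=\OPT+h\cdot\OPT\le x+1+h\delta x\le(1+f\delta)(1+x).
\end{equation}

The cover $X$ spends at least $(1-2\delta)\eta p$ on private sets. The constraints at the open steps of the path are exactly $E_1,\dots,E_a$. Each of these batches has an element whose private set is not in $X$. So the vertices $y$ with $S_y\in X$ meet all of $E_1,\dots,E_a$.

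Suppose that $a=M$. Then $\eta p=x-\delta$, and (c) gives
\[
\cost(X)\ge(1-2\delta)(x-\delta)+1-\delta\ge(1-2\delta)(1+x).
\]
The lemma follows from \eqref{eq:opt} and \eqref{eq:delta}.

Otherwise $4\le\eta p<4+\eta$, and so $x\le5$. Then $f\cdot\OPT\le f/h+5f\delta\le3$, whereas $\cost(X)\ge4(1-2\delta)>3$.
\end{proof}

\begin{lem}[Avoiding It Takes Recourse]\label{lem:avoid}
Fix any sequence of covers and a visit to an internal node $u$ at depth $i$. Suppose that at no checkpoint of this visit does the cover conform at all internal nodes from $u$ down to the leaf. Then the total recourse during the visit is at least $\delta\Lambda N_i$.
\end{lem}

\begin{proof}
We use induction from the bottom of the tree. It suffices to show that each of the $\Lambda$ rounds has recourse at least $\delta N_i$. Suppose some round has less.

If at the start of this round the cover contains at least $(1-\delta)N_i$ private sets of $B_u$, then it contains at least $(1-2\delta)N_i$ of them throughout the round. In this case let $v$ be the paid child. Otherwise it contains fewer than $N_i$ of them throughout the round, and we let $v$ be the open child. In both cases the cover conforms at $u$ at every checkpoint of this round's visit to $v$.

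By hypothesis, $v$ is then not a leaf, and the visit to $v$ satisfies the hypothesis of the lemma. By induction its recourse is at least $\delta\Lambda N_{i+1}=\delta N_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
By Lemma~\ref{lem:expensive}, a sequence of $(f-\eps)$-approximate covers satisfies the hypothesis of Lemma~\ref{lem:avoid} at the root. Its total recourse is thus at least $\delta\Lambda^{k+1}$, and its amortized recourse is at least $\delta\Lambda/2^{k+1}$.

Take $\Lambda=\lfloor(\eta n/2^{k+1})^{1/k}\rfloor$. For large $n$, there are at most $n$ elements and at most $n$ updates, all costs lie in $[1/n,1]$, and $\delta\Lambda/2^{k+1}\ge n^{1/(2k)}$.
\end{proof}

\section{The Lower Bound for Unrestricted Frequency}\label{sec:high}

To reach the exact constant we need a tree of growing depth, and an argument that works on average. As in the lower bounds for online set cover \cite{AAA09}, the expensive sets correspond to the leaves of a tree. Here each of them covers all but a small part of every batch on its path, and the child that comes next determines which part is left out.

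\subsection{The Instance}

Let $k\ge0$ and $m\ge2$ be integers, and let $\Lambda\ge2m$ be a multiple of $m$. The tree is the complete $m$-ary tree of depth $k$. A node at depth $i$ has a batch of $N_i=\Lambda^{k-i}$ elements, whose private sets cost $1/N_i$ each. In particular, each leaf has one element.

The batch of an internal node is split into $m$ equal parts $G_v$, one for each child $v$. Every leaf $z$, with path $u_0,\dots,u_k=z$, has a set of cost $1$:
\begin{equation}\label{eq:F}
F_z=B_z\cup\bigcup_{i<k}\big(B_{u_i}\setminus G_{u_{i+1}}\big).
\end{equation}
There are at most $\sum_i m^i\Lambda^{k-i}\le2\Lambda^k$ elements.

A visit to an internal node runs $\Lambda/m$ rounds. Hence there are $\Lambda^i$ visits at depth $i$, and the sequence has $2(k+1)\Lambda^k$ updates. At a checkpoint with leaf $z$, the set $F_z$ and the private sets of $G_{u_1},\dots,G_{u_k}$ form a cover. So
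\begin{equation}\label{eq:opt2}
\OPT\le1+k/m .
\end{equation}

\subsection{Analysis}

Fix a sequence of fractional covers $x_t$, with values in $[0,1]$ and amortized recourse at most $r$. Consider a checkpoint $t$ with path $u_0,\dots,u_k$. For $i<k$, let $p_i(t)$ be the cost that $x_t$ spends on the private sets of $B_{u_i}$. Let $a_i(t)$ be the smallest value that $x_t$ gives to a private set of $G_{u_{i+1}}$.

\begin{obs}\label{obs:levels}
$\cost(x_t)\ge1+\sum_{i<k}\big(p_i(t)+1-a_i(t)\big)$.
\end{obs}

\begin{proof}
Some element of $G_{u_{i+1}}$ must receive weight at least $1-a_i(t)$ from the sets $F_z$. If $F_z$ contains it, then $z$ is below $u_i$ and not below $u_{i+1}$. These families of leaves are disjoint for different $i$, and none of them contains $u_k$. Finally, the element of $B_{u_k}$ lies only in $F_{u_k}$ and in its private set, and both cost $1$.
\end{proof}

\begin{lem}\label{lem:round}
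Consider a round of a node $u$ at depth $i$, and let $Z$ be the recourse on the private sets of $B_u$ during this round. The average of $p_i(t)+1-a_i(t)$ over the checkpoints of the round is at least $1-Z/N_i$.
\end{lem}

\begin{proof}
For each child $v$, let $\bar a_v$ be the largest value of $a_i(t)$ during the visit to $v$. Every private set of $G_v$ has value at least $\bar a_v$ at some time in the round. So at every time in the round, its value is at least $\bar a_v$ minus its own total movement in the round. Summing over $B_u$ gives
\[
p_i(t)\ge\frac1m\sum_v\bar a_v-\frac Z{N_i}.
\]
The visits to the children contain equally many checkpoints, so the average of $a_i(t)$ is at most $\frac1m\sum_v\bar a_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $Z_i$ be the total recourse on private sets at depth $i$. There are $\Lambda^{i+1}/m$ rounds at depth $i$, and they partition the checkpoints into equal parts. By Lemma~\ref{lem:round}, the average of $p_i+1-a_i$ over all checkpoints is at least $1-mZ_i/\Lambda^{k+1}$. Also $\sum_iZ_i\le2r(k+1)\Lambda^k$. By Observation~\ref{obs:levels}, the average cost at a checkpoint is therefore at least $(k+1)(1-2rm/\Lambda)$.

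Let $\delta=\eps/3$, and choose
\[
m=\lceil(\ln n)/\delta\rceil,\qquad \Lambda=m\lceil2r/\delta\rceil,\qquad k=\lfloor\log_\Lambda(n/2)\rfloor .
\]
Then there are at most $n$ elements and all costs lie in $[1/n,1]$. Moreover $2rm/\Lambda\le\delta$ and $k/m\le\delta$. By \eqref{eq:opt2}, some checkpoint has ratio at least $(k+1)(1-\delta)/(1+\delta)$. Since $\ln\Lambda=\ln(r\ln n)+O_\eps(1)$, we have $k+1>\ln(n/2)/\ln\Lambda=(1-o(1))\rho(n,r)$, uniformly in $r$.
\end{proof}

\subsection{Paths, Squares and Dominating Sets}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
We keep the tree, the batch sizes and the schedule, with $k=m^2$ and $\Lambda=m\lceil8r\rceil$, and make two changes. The private sets at depth $i<k$ now cost $1/(mN_i)$. For an internal node $u$, we put $G_v=B_u$ if $v$ is the first child, and $G_v=\emptyset$ for the other children. The sets $F_z$ are again defined by \eqref{eq:F}.

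Each step to a first child adds $1/m$ to the cost of the cover made of $F_z$ and private sets. So the average of $\OPT$ over the checkpoints is at most $1+k/m^2=2$.

Set $a_i(t)=1$ when $G_{u_{i+1}}$ is empty. Observation~\ref{obs:levels} holds with the same proof. In a round of $u$, let $\bar a$ be the largest value of $a_i(t)$ during the visit to the first child. As in Lemma~\ref{lem:round}, $p_i(t)\ge(\bar a-Z/N_i)/m$ throughout the round. The average of $1-a_i(t)$ is at least $(1-\bar a)/m$. So the round contributes at least $(1-Z/N_i)/m$ on average. Summing as before, the average cost is at least
\[
\frac1m\Big(k-\frac{2rm(k+1)}\Lambda\Big)\ge\frac k{2m}=\frac m2 .
\]
Some checkpoint thus has ratio at least $m/4$. The largest $m\ge2$ with $2\Lambda^k\le n$ is $\Omega(\sqrt{\rho(n,r)})$. If there is no such $m$, then $\rho(n,r)=O(1)$ and there is nothing to prove.

To realize the sets as paths, lay out each batch $B_u$ as a downward path with one edge per element. Attach the batch of the first child at the top of this path, and the batches of the other children at its bottom. Then $F_z$ is the path from the root to the edge of $B_z$, and the private sets are single edges.

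To realize them as squares, number the edges of this tree in two depth-first preorders that visit children in opposite orders. Use the two numbers as coordinates. One edge is an ancestor of another exactly when both of its coordinates are smaller. So $F_z$ is cut out by a large square whose upper right corner is the point of $B_z$, and each private set is cut out by a tiny square.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ds}]
Take the instance of Theorem~\ref{thm:high} with at most $n/3$ elements and recourse bound $2r$. Make a vertex for each element, with the cost of its private set. Make a vertex of cost $1$ for each $F_z$, adjacent to its elements. Add a hub of cost $1/n$, adjacent to every $F_z$ and to every inactive element. Pad the graph to $n$ vertices with further neighbors of the hub.

An element update is now one edge update. Every dominating set yields a cover of the active elements of no greater cost. Every cover, together with the hub, is a dominating set, and at a checkpoint every cover costs at least $1$. Build the graph, and repeat the schedule until the construction accounts for less than half of all updates. Some repetition then has amortized recourse at most $2r$. The proof of Theorem~\ref{thm:high} makes no assumption on the initial cover, so it applies to that repetition.
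\end{proof}

\section{Optimal Worst-case Recourse: Black-box Transformation}\label{sec:upper}

\subsection{Overview}

We start from the method of \cite{SS21,SU26}: compute a good solution from time to time, and move to it gradually. As in \cite{GKKP17}, we classify elements by the cost of their cheapest set. Suppose each class spans a factor $\Lambda$ in this cost and is covered separately. Then about $\log_\Lambda D$ classes matter, and the recourse is about $\Lambda$. For constant recourse this gives ratio $O(\log D)$. Two further ideas bring it down to the optimum.

First, when solving a class we raise the costs of its cheapest sets by a factor of up to $K$. This makes its solution small in cardinality, and lowers the recourse to about $\Lambda/K$. A set of the optimum is overcharged in only a few classes, so the ratio grows by an \emph{additive} $O(K)$. We can therefore take $K$ close to $\log D/\log\log D$.

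Second, holding the old and the new solution at once would double the ratio. We arrange that nearly all the cost of a solution lies in a few heavy sets. Neighboring classes then take turns to exchange their heavy sets, so that only an $\eps$ fraction of the classes pay twice at any time.

\subsection{Algorithm}

By rescaling $\eps$, we may assume that $g=1/\eps$ is an integer with $g\ge2$, and it suffices to prove the theorem with $1+O(\eps)$ in place of $1+\eps$. Write $c(S)$ for the cost of $S$, and let
\[
K=2+\lfloor\eps^2\rho(D,r)\rfloor,\qquad \Lambda=Kr,\qquad p_j=\Lambda^{j+1}/\eps\quad(j\in\mathbb Z).
\]
An element is in \emph{class} $j$ if its cheapest set has cost in $[\Lambda^j,\Lambda^{j+1})$. We partition the classes into \emph{groups} of $g$ consecutive classes.

Consider a class $j$, and let $P$ be the largest $p_i$ in its group. A set $S$ is \emph{heavy} for this group if $c(S)\ge P$, and \emph{light} otherwise. Class $j$ uses the modified costs
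\[
c_j(S)=\begin{cases}c(S)&\text{if $S$ is heavy},\\ \max\{c(S)/\eps,\ p_j/r\}&\text{if $S$ is light}.\end{cases}
\]
Every set has $c_j(S)\ge p_j/r$. The cheapest set of an element of class $j$ has $c_j$-cost at most $p_j$. Let $V_j$ be the least $c_j$-cost of a cover of the active elements of class $j$. An update in class $j$ changes $V_j$ by at most $p_j$.

Each class holds its own copies of sets, and the output consists of all sets of which some copy is held. When an element is inserted, its class adds a copy of its cheapest set, called a \emph{patch}. Class $j$ also has a solution $T_j$, initially empty, and repeats the following \emph{cycle}.
\begin{enumerate}
\item Take a \emph{snapshot}: run $\A$ with costs $c_j$ on the active elements of class $j$, and call the result $T_j'$.
\item Add the light sets of $T_j'$.
\item Join the first-in-first-out queue of the group. On reaching its head, add the heavy sets of $T_j'$, then remove the heavy sets of $T_j$, and leave the queue.
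\item Remove the light sets of $T_j$ and the patches made before the snapshot of $T_j'$. Set $T_j\leftarrow T_j'$.
\end{enumerate}

An \emph{operation} is taking a snapshot, or adding or removing one copy. In one \emph{tick} of a group, each of its classes performs one operation, except for those waiting in the queue behind the head. Passing from one step to the next happens at the end of a tick and takes no time. After each update, the group of the updated element runs for
\[
R=\lceil1280\,\alpha r/\eps\rceil
\]
ticks. The other groups do nothing.

\subsection{Analysis}

\begin{obs}[Recourse]\label{obs:rec}
Each update changes at most $gR+1=O(\alpha r/\eps^2)$ sets of the output.
\end{obs}

\begin{obs}[Feasibility]\label{obs:feas}
The output always covers all active elements.
\end{obs}

\begin{proof}
At any time, class $j$ holds all of $T_j$ or all of $T_j'$, together with all patches made since the corresponding snapshot. An active element of the class was either active at that snapshot or inserted after it.
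\end{proof}

For the next two lemmas, fix a group and count only its own updates and ticks. Sums and maxima are over its classes. Let
\[
V=\sum_jV_j,\qquad w_j=\frac{V_j}{p_j}+\frac VP .
\]
An update changes each $w_j$ by at most $2$. Since $\Lambda\ge2$, we have $\sum_jp_j\le2P$, and so
\begin{equation}\label{eq:w}
\sum_jp_jw_j\le3V.
\end{equation}
Let $a_j$ be the number of updates since the snapshot of $T_j$, where the initial $T_j$ counts as a snapshot at tick $0$. Class $j$ holds at most $a_j$ patches. Also
\begin{equation}\label{eq:stale}
c_j(T_j),\ c_j(T_j')\le\alpha(V_j+p_ja_j).
\end{equation}

\begin{lem}[Snapshots Are Recent]\label{lem:fresh}
After every update has been processed, $a_j\le\eps w_j$ for every class $j$.
\end{lem}

\begin{proof}
We first prove the following claim by induction on the ticks. At the end of every tick, the snapshot of $T_j$ is at most $L_j=160\alpha r(w_j+1)$ ticks old.

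Consider the end of a tick at which the claim holds for all classes. Then $a_i\le L_i/R+1\le w_i+2$ for every $i$. By \eqref{eq:stale}, each of $T_i$ and $T_i'$ has $c_i$-cost at most $2\alpha p_i(w_i+1)$. Each of them therefore has at most $2\alpha r(w_i+1)$ sets. By \eqref{eq:w}, the number of heavy sets in all the $T_i$ and $T_i'$ together is at most
\[
\frac{4\alpha}P\sum_ip_i(w_i+1)\le\frac{4\alpha}{P}(3V+2P)\le12\alpha(w_j+1)
\]
for any $j$. So a step of class $j$ that begins or is under way at this moment ends within the following number of ticks:
\[
\text{step 1: }1,\qquad \text{step 2: }2\alpha r(w_j+1),\qquad \text{step 3: }12\alpha(w_j+1),\qquad \text{step 4: }(2\alpha r+2)(w_j+1).
\]
For step 3, note that the queue performs an operation in every tick in which it is nonempty, and that later arrivals do not delay class $j$.

Now suppose that the claim first fails for class $j$, at a tick where $w_j=w$ and $L_j=L$. Consider the last $\lfloor L\rfloor$ ticks. They contain at most $(w+1)/8+1$ updates, so $w_j+1\le4(w+1)$ throughout. By the bounds above, a cycle of class $j$ in this window, or the remainder of one, takes at most $19\alpha r\cdot4(w+1)$ ticks. The cycle in progress at the start of the window and one further complete cycle thus end within $152\alpha r(w+1)<\lfloor L\rfloor$ ticks. So the snapshot of $T_j$ was taken inside the window, a contradiction. This proves the claim.

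After an update has been processed, each of the last $a_j$ updates has been followed by $R$ ticks. Hence $a_jR\le L_j$, which gives $a_j\le\eps(w_j+1)/8$. If $a_j\ge1$, this forces $w_j\ge1$, and then $a_j\le\eps w_j$. If $a_j=0$ there is nothing to prove.
\end{proof}

\begin{lem}[Cost of a Group]\label{lem:group}
After every update has been processed, the copies held by the group have total cost at most $\alpha\big((1+13\eps)V+\max_jV_j\big)$.
\end{lem}

\begin{proof}
Let $\widehat V_j=V_j+p_ja_j$. By Lemma~\ref{lem:fresh} and \eqref{eq:w}, $\sum_jp_ja_j\le3\eps V$.

A light set has $c(S)\le\eps\,c_j(S)$. By \eqref{eq:stale}, the light sets of $T_j$ and $T_j'$ together cost at most $2\eps\alpha\widehat V_j$. A class that is not at the head of the queue holds the heavy sets of only one of $T_j$ and $T_j'$, and these cost at most $\alpha\widehat V_j$. The class at the head pays at most twice this amount. A patch of class $j$ costs at most $\eps p_j$. The total is at most
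\[
\alpha(1+2\eps)(1+3\eps)V+\alpha\big(\max_jV_j+3\eps V\big)+3\eps^2V,
\]
and the lemma follows since $\eps\le1/2$.
\end{proof}

It remains to compare the separate optima $V_j$ with $\OPT$.

\begin{lem}[Summing the Classes]\label{lem:sum}
Let $\ell=\log_\Lambda D+2$ and $X=3g^2+2Kg$. Then
\[
\sum_{\text{all classes }j}V_j\le(\ell+X)\,\OPT,
\qquad
\sum_{\text{groups }J}\ \max_{j\in J}V_j\le(\eps\ell+2+X)\,\OPT .
\]
\end{lem}

\begin{proof}
Assign each active element to a set of an optimal cover that contains it. Fix a set $S$ of this cover, with cost $c$. Its elements lie in classes $j$ with $\Lambda^j\le c$. We cover them class by class, and distinguish two kinds of classes.

Suppose that $\Lambda^{j+1}\le c/D$. If $D$ bounds the aspect ratio, then class $j$ is empty. Otherwise $S$ has at most $D$ active elements, and we cover those in such classes by their cheapest sets. Each has modified cost at most $p_j\le gc/D$, so the total over all such classes is at most $gc$.

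The other classes with $\Lambda^j\le c$ form an interval of at most $\ell$ classes. In each of them we use $S$ itself. If $S$ is heavy for class $j$, this costs $c$. If $S$ is light, it costs at most $gc+Kg\Lambda^j$. In the latter case $c<\Lambda^{j+g}/\eps$, that is, $\eps c\Lambda^{-g}<\Lambda^j\le c$. This holds for at most $g+\log_2g+1\le2g$ classes. As $\sum_{j:\Lambda^j\le c}\Lambda^j\le2c$, the classes in which $S$ is light cost at most $(2g^2+2Kg)c$ in total.

So $S$ contributes $c$ to each of at most $\ell$ consecutive classes, and at most $Xc$ more over all classes together. These consecutive classes meet at most $\eps\ell+2$ groups. Summing over $S$ gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Observations~\ref{obs:rec} and~\ref{obs:feas} give the recourse and feasibility. By Lemmas~\ref{lem:group} and~\ref{lem:sum}, the ratio is at most
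\[
\alpha\Big((1+14\eps)\log_\Lambda D+O\big(K/\eps+1/\eps^2\big)\Big).
\]
By the choice of $K$, we have $K/\eps\le\eps\rho(D,r)+2/\eps$.

To bound $\log_\Lambda D$, put $y=\ln(r\ln D)$. Since $\Lambda\ge\eps^2r\rho(D,r)=\eps^2e^y/y$, we have
\[
\ln\Lambda\ge y-\ln y-2\ln(1/\eps).
\]
If $y$ exceeds a constant depending on $\eps$, the right side is at least $y/(1+\eps)$, and so $\log_\Lambda D\le(1+\eps)\rho(D,r)$. Otherwise $\ln D\le e^y=O_\eps(1)$, and so $\log_\Lambda D=O_\eps(1)$. In both cases the ratio is $\alpha\big((1+O(\eps))\rho(D,r)+O_\eps(1)\big)$.
\end{proof}

\noindent\textbf{Remark.} If $\A$ is itself a dynamic algorithm that keeps its cover explicitly, the transformation nearly preserves its update time. Run one copy of $\A$ per class, and mirror its light and heavy sets in two persistent search trees \cite{DSST89}. A snapshot is then a pair of pointers. Apart from initialization, an update costs one update of $\A$, plus $O(f+\alpha r/\eps^2)$, all multiplied by a logarithmic factor.

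\end{document}
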